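\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Curves of every large genus with slopes $0$, $\frac12$, $1$\\ and a large supersingular part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
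Fix an odd prime $p$. For which $s$ is there a smooth curve of genus $g$ in characteristic $p$ with Newton polygon $\{0,1\}^{g-s}\sqcup\{\frac12\}^{2s}$? Kramer-Miller constructed such curves for the multiples $s$ of $p-1$ up to about $\frac13 g$. For large $g$, we replace $\frac13$ by any constant less than $\frac34-\frac1{p+1}$, again obtaining one value of $s$ in every $p-1$. In the shorter range $s\le\frac{21}{32}\cdot\frac{p}{p+1}g$ we obtain every even $s$, and every $s$ if $p$ is not a Mersenne prime. The curves are double covers of supersingular quotients of Fermat curves, chosen so that their automorphisms force up to half of the Prym variety to be supersingular as well.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $k=\overline{\mathbb{F}}_p$. Curves are smooth, proper and geometrically irreducible unless we say otherwise. A Newton polygon \emph{occurs} if it is the Newton polygon $NP(C)$ of a curve $C$ over $k$. We write Newton polygons as multisets of slopes.

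\begin{conjecture}[Oort, {\cite[Conjecture 8.5.7]{Oort}}]\label{conj:oort}
If $P$ and $P'$ occur, then so does $P\sqcup P'$.
\end{conjecture}

\noindent Applied repeatedly to elliptic curves, the conjecture predicts that
\[
\cN_{g,s}=\{0,1\}^{g-s}\sqcup\{\tfrac12\}^{2s}
\]
occurs for all $0\le s\le g$. The corresponding stratum of $\mathcal{A}_g$ has codimension about $s^2/4$, while the Torelli locus has dimension $3g-3$. So when $s$ grows linearly with $g$, the prediction is that of an unlikely intersection.

\begin{question}\label{q:main}
How large can $s/g$ be, if we ask that $\cN_{g,s}$ occur in every large genus $g$?
\end{question}

\subsection{Earlier results}

Pries \cite{Pries} showed that every symmetric Newton polygon of $p$-rank at least $g-4$ occurs, which covers $s\le4$. Linear growth in every genus was first obtained by Li--Mantovan--Pries--Tang \cite[Corollary 9.4]{LMPT}, who reached $s\ge\lfloor g/3\rfloor$ for $p\equiv2\bmod3$ by clutching cyclic covers of $\PP^1$. They obtain some larger proportions along arithmetic progressions of genera, for instance $\frac25$ when $p\equiv4\bmod5$. Supersingular curves, for which $s=g$, are known in various special genera (see \cite{Schmidt} for recent constructions). The best answer to Question \ref{q:main} that we know in the literature is the following theorem, proved with $\Z/p\Z$-covers.

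\begin{theorem}[Kramer-Miller, {\cite[Theorem 1.4]{KM}}]\label{thm:KM}
If $s$ is a multiple of $p-1$ and $0\le s\le\frac13(g-p(p-1))$, then $\cN_{g,s}$ occurs.
\end{theorem}

\subsection{Raising the proportion of slope $\frac12$}

\begin{theorem}\label{thm:A}
Let $0<c<\frac34-\frac1{p+1}$, and let $g$ be sufficiently large in terms of $p$ and $c$. Among any $p-1$ consecutive integers in $[0,cg]$ there is an $s$ for which $\cN_{g,s}$ occurs.
\end{theorem}

\noindent For $p=3,5,7,11$ the bound on $c$ is $\frac12,\frac7{12},\frac58,\frac23$. Thus for every $p\ge5$ the supersingular part can be more than half of the Jacobian. As a consequence, for $v<\frac{6p-2}{p+5}u$ there are curves of every genus with slopes $0,\frac12,1$ in the proportions $u:v:u$, up to a bounded error (Corollary \ref{cor:families}). This answers \cite[Question 1.2]{KM} for these slopes. The range obtained in \cite[Corollary 4.2]{KM} is $v\le u$.

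\subsection{Prescribing the multiplicity exactly}

With a slightly smaller constant, we can prescribe $s$ itself.

\begin{theorem}\label{thm:B}
Let $g$ be sufficiently large in terms of $p$, and let $s$ be an integer with
\[
0\le s\le\frac{21}{32}\cdot\frac{p}{p+1}\,g.
\]
If $p+1$ is a power of $2$, assume that $s$ is even or $g$ is odd. Then $\cN_{g,s}$ occurs.
\end{theorem}

\noindent Multiples of $p-1$ are even, so for large $g$ this contains Theorem \ref{thm:KM}. The pairs $(g,s)$ in Theorem \ref{thm:B} with $s$ even are closed under addition, so Conjecture \ref{conj:oort} holds for any two of the corresponding polygons. We do not reach the whole range $0\le s\le g$, which would include supersingular curves of every large genus.

\subsection{Outline of the proof}

We start from a supersingular curve $X\colon y^m=x^j(x^N-1)$ with $m\mid p+1$ and $N$ large. We take a double cover $C\to X$ to which the action of $\mu_m$ lifts. For large $m$, the curve $X$ accounts for nearly half of the genus of $C$. The Prym variety has an unbalanced signature, which forces nearly half of it to be supersingular too.

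It remains to see that the rest of the Prym variety is ordinary. Questions of this kind were studied by Bouw \cite{Bouw} and in \cite{LMPT} for covers whose branch points are all generic. Here most branch points are held fixed at roots of unity, so that $X$ stays supersingular. In \S\ref{sec:prym} we show that a few moving branch points suffice. We play the horizontality of the image of Frobenius (see \cite{KatzNil}) against local exponents, an idea that goes back to Igusa's proof that the Hasse polynomial has simple roots \cite{Igusa}. The curves are constructed in \S\ref{sec:covers}, and their parameters are chosen in \S\ref{sec:proofs}.

\section{Newton polygons of Prym varieties}\label{sec:prym}

\subsection{Covers with moving branch points}

Let $X$ be a curve over $k$. Let $K_0$ be a finitely generated extension of $k$, with separable closure $K$. Let $C\to X_{K_0}$ be a double cover of curves, with involution $\iota$. Let $G$ be a finite abelian group of $K_0$-automorphisms of $C$ containing $\iota$. We assume that the exponent of $G$ divides $p+1$ and that $G$ acts on $X$ through $k$-automorphisms.

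A character $\chi\colon G\to k^\times$ is \emph{odd} if $\chi(\iota)=-1$. Put $H=H^1_{dR}(C_K/K)$ and $\omega=H^0(C_K,\Omega^1)\subset H$. Write $H_\chi$ and $\omega_\chi$ for the eigenspaces, and put $h_\chi=\dim\omega_\chi$. The cup product pairs $H_\chi$ perfectly with $H_{\chi^{-1}}$, and the annihilator of $\omega_\chi$ is $\omega_{\chi^{-1}}$. In particular $\dim H_\chi=h_\chi+h_{\chi^{-1}}$.

A $k$-derivation $\partial$ of $K$ \emph{fixes} a point $P\in X(K)$ if $\partial(\phi(P))=0$ for every $\phi\in k(X)$ regular at $P$. Otherwise it \emph{moves} $P$.

\begin{proposition}\label{prop:prym}
Let $O\subset X(K)$ be a $G$-orbit of branch points of $C\to X_{K_0}$. Suppose that some $k$-derivation $\partial$ of $K$ moves the points of $O$ and fixes all other branch points. Let $R=\#(\Gal(K/K_0)\cdot O)$, and suppose that
\begin{equation}\label{eq:enough}
(p+1)R>2g_C-2.
\end{equation}
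Then
\[
NP(C)=NP(X)\sqcup\cN_{g_C-g_X,\,s},\qquad s=\frac12\sum_{\chi\ \mathrm{odd}}|h_\chi-h_{\chi^{-1}}|,
\]
and this polygon occurs.
\end{proposition}

Let $\nabla\colon H\to H$ be the Gauss--Manin derivative along $\partial$. It commutes with $G$ and is compatible with the cup product. The main step is the following lemma.

\begin{lemma}\label{lem:transverse}
Assume the hypotheses of Proposition \ref{prop:prym}. Let $\chi$ be odd, and let $W\subset H_\chi$ be a subspace stable under $\nabla$ and $\Gal(K/K_0)$. If $\dim W\le h_{\chi^{-1}}$, then $W\cap\omega_\chi=0$.
\end{lemma}

\begin{proof}
We first compute $\nabla$ on $\omega$. Let $D$ be the unique derivation of $K(C)$ that extends $\partial$ and kills $k(X)$. By uniqueness it commutes with $G$. It preserves the local rings of $X_K$, hence those of $C_K$ at unramified points. Suppose that $P$ is a branch point fixed by $\partial$. Choose $\phi\in k(X)$ regular and \'etale at $P$. Then $t=\phi-\phi(P)$ is a uniformizer with $Dt=0$. The local ring above $P$ is generated by an element $w$ with $w^2=t\epsilon$ for a unit $\epsilon$, and $Dw=wD\epsilon/2\epsilon$. So $D$ is regular there as well.

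Now let $Q$ be the point above some $P\in O$, and fix a separating variable $x\in k(X)$. Since $P$ is moved, it lies over the generic point of $X$, and $v_Q=\partial(x(P))$ is nonzero. The derivation
\[
D_Q=D+v_Q\frac{d}{dx}
\]
extends $\partial$ and kills the uniformizer $x-x(P)$. By the argument above it is regular at $Q$. The completed local ring at $Q$ is $K[[w]]$ with $w^2=x-x(P)$. Here $\iota w=-w$, and $D_Q$ acts by applying $\partial$ to coefficients.

Given regular lifts $D_\alpha$ of $\partial$ on an open cover, and $\eta\in\omega$, the class $\nabla\eta$ is represented by the \v{C}ech cocycle formed by the Lie derivatives $D_\alpha\eta$ and the contractions of $\eta$ with $D_\beta-D_\alpha$ (see \cite{KatzOda} or \cite[\S3]{KatzNil}). We use $D$ away from the points $Q$ above $O$, and $D_Q$ near $Q$. This gives two facts.

\begin{enumerate}
\item[(a)] Let $\eta\in\omega_\chi$ and $\eta'\in\omega_{\chi^{-1}}$, and fix $Q$ above $O$. Then $\langle\nabla\eta,\eta'\rangle=0$ if and only if $\eta$ or $\eta'$ vanishes at $Q$.

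Indeed, up to sign the cup product is the sum, over the points $Q$ above $O$, of the residues $\Res_Q\big(v_Q\frac{\eta}{dx}\eta'\big)$. Each residue is independent of the choice of regular lift $D_Q$. Both $D$ and $\eta\eta'$ are $G$-invariant, so the residues are all equal, and their number divides $\#G$, which is prime to $p$. If $\eta=(a+\cdots)dw$ and $\eta'=(a'+\cdots)dw$, the residue is $v_Qaa'/2$.

\item[(b)] If $\eta\in\omega_\chi$ vanishes at $Q$, then $D\eta$ is a regular form and $\nabla\eta=D\eta$.

Indeed, $\eta$ then vanishes at every point above $O$, so the functions $v_Q\,\eta/dx$ are regular at these points. Subtracting their coboundary from the cocycle leaves the form
\begin{equation}\label{eq:Deta}
D\eta=D_Q\eta-v_Q\,d(\eta/dx).
\end{equation}
\end{enumerate}

Suppose that $U=W\cap\omega_\chi$ is nonzero. The bound on $\dim W$ gives $W+\omega_\chi\ne H_\chi$. Therefore $U'=W^\perp\cap\omega_{\chi^{-1}}$ is nonzero too, where $W^\perp\subset H_{\chi^{-1}}$ is the annihilator of $W$. For $\eta\in U$ and $\eta'\in U'$ we have $\nabla\eta\in W$, so $\langle\nabla\eta,\eta'\rangle=0$. By (a), one of the spaces $U$ and $U'$ consists of forms vanishing at $Q$. Call it $V$. Both $W$ and $W^\perp$ are stable under $\nabla$, so (b) shows that $DV\subset V$.

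Choose $\eta=(aw^\nu+\cdots)dw$ in $V$ with $a\ne0$ and $\nu\ge1$ minimal. By \eqref{eq:Deta}, the coefficient of $w^{\nu-2}dw$ in $D\eta$ is $-(\nu-1)v_Qa/2$. Minimality forces $\nu\equiv1\bmod p$. Moreover $\nu$ is even, because $\iota^*\eta=-\eta$. Hence $\nu\ge p+1$. The space $V$ is stable under $G$ and $\Gal(K/K_0)$, so its elements vanish to order at least $p+1$ at $R$ distinct points. This contradicts \eqref{eq:enough}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prym}]
Let $F$ be the $p$-linear endomorphism of $H$ induced by the absolute Frobenius. Its values are represented by cocycles of $p$-th powers, so $\nabla F=0$. It maps $H_\chi$ to $H_{\chi^p}=H_{\chi^{-1}}$. Thus, for $i\ge1$, the $K$-span of $F^i(H_\chi)$ is stable under $\nabla$ and $\Gal(K/K_0)$, and Lemma \ref{lem:transverse} applies to it. Now extend scalars to an algebraic closure of $K$. These spans become the images $F^i(H_\chi)$, and $\ker F=\omega$.

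Let $\chi$ be odd with $h_\chi\le h_{\chi^{-1}}$. The space $W_1=F(H_{\chi^{-1}})\subset H_\chi$ has dimension $h_\chi$. By the lemma, $F$ is injective on $W_1$. So $W_2=F^2(H_{\chi^{-1}})\subset H_{\chi^{-1}}$ also has dimension $h_\chi$. By the lemma applied to $\chi^{-1}$, the map $F$ is injective on $W_2$, and hence $F(W_2)=W_1$. It follows that $F^2(H_\chi)=W_1$. Let $H^-$ be the sum of the odd eigenspaces. We have shown that $F$ is bijective on $F^2(H^-)$, and that
\begin{equation}\label{eq:prank}
\dim F^2(H^-)=\sum_{\chi\ \mathrm{odd}}\min(h_\chi,h_{\chi^{-1}}).
\end{equation}

The $\iota$-invariant part of $H^1_{\rm cris}(C)$ has Newton polygon $NP(X)$. The anti-invariant part $M$ has symmetric Newton polygon, and $M/pM=H^-$. Write $M=M_0\oplus M_1$, with $F$ bijective on $M_0$ and topologically nilpotent on $M_1$. By the above, the rank of $M_0$ is \eqref{eq:prank}, and $F^2M_1\subset pM_1$. So every positive slope of $M$ is at least $\frac12$. By symmetry the only slopes are $0,\frac12,1$, and \eqref{eq:prank} gives the stated multiplicities.

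Finally, spread $C$ out over a $k$-variety with function field $K_0$. The Newton polygon is constant on a dense open subset \cite[\S2.3]{KatzSlope}, and this subset has a $k$-point.
\end{proof}

\subsection{Bounded multiplicity}

The main construction needs $s$ to be large. The following lemma supplies the remaining values.

\begin{lemma}\label{lem:small}
For each fixed $s\ge0$, the polygon $\cN_{g,s}$ occurs for all sufficiently large $g$.
\end{lemma}

\begin{proof}
We first find a curve $X$ with $NP(X)=\cN_{h,s}$ for some $h$. For $s=0$ take $\PP^1$. Otherwise let $\Sigma\subset\PP^1(k)$ be the set of four branch points of a supersingular elliptic curve. Put $\Sigma_i=\gamma_i\Sigma$ for a general $(\gamma_1,\dots,\gamma_s)\in\mathrm{PGL}_2(k)^s$. For nonempty $I\subset\{1,\dots,s\}$, let $X_I$ be the double cover of $\PP^1$ with branch divisor $\sum_{i\in I}\Sigma_i$. Let $X$ be the fiber product of the $X_{\{i\}}$ over $\PP^1$. Its Jacobian is isogenous to the product of those of all the $X_I$. So it suffices to show that $X_I$ is ordinary when $\#I\ge2$.

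Bijectivity of Frobenius on $H^1(\mathcal{O})$ is an open condition, and it holds for nodal curves with rational components. So it is enough to find, for each $I$, one choice of the $\gamma_i$ for which $\sum_{i\in I}\Sigma_i$ consists of double points and at most two simple points. If $\#I$ is even, take the $\Sigma_i$ equal in pairs and otherwise general. If $\#I$ is odd, use triple transitivity to take three of them of the form
\[
\{a,b,c,d\},\qquad\{a,b,e,e'\},\qquad\{c,d,e,e''\},
\]
and pair off the others. Here $e'$ and $e''$ are nonconstant functions of $e$, so they avoid $\{a,b,c,d\}$ for general $e$. This produces $X$.

Now let $r$ be large. The pairs $(\mathcal{L},\phi)$ with $\mathcal{L}\in\Pic^rX$ and $0\ne\phi\in H^0(\mathcal{L}^2)$ form an irreducible variety. Let $K_0$ be its function field, and let $C$ be the double cover $z^2=\phi$ given by the generic pair. It has genus $2h-1+r$. The map $(\mathcal{L},\phi)\mapsto\operatorname{div}\phi$ to $\operatorname{Sym}^{2r}X$ is smooth, since doubling on $\Pic X$ is \'etale. So some derivation moves exactly one branch point. The triples $(\mathcal{L},\phi,P)$ with $\phi(P)=0$ form an open subset of a vector bundle over $\Pic^rX\times X$, so the $2r$ branch points are Galois conjugate. For large $r$, Proposition \ref{prop:prym} with $G=\langle\iota\rangle$ and $R=2r$ shows that $\cN_{2h-1+r,\,s}$ occurs.
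\end{proof}

\section{Double covers of Fermat quotients}\label{sec:covers}

\begin{definition}
A positive integer $N$ is \emph{admissible} if it is prime to $2p$ and $-p$ has odd order modulo $N$.
\end{definition}

\noindent An integer is admissible if and only if all its prime factors are. Odd prime factors of $p+1$ are admissible.

\begin{lemma}\label{lem:admissible}
Let $L$ be a positive integer whose odd prime factors divide $p+1$, and let $\varepsilon>0$. For large $Y$, every odd $N_0$ is congruent modulo $L$ to an admissible integer in $[Y,(1+\varepsilon)Y]$.
\end{lemma}

\begin{proof}
We may assume that $4\mid L$. Let $\ell\equiv3\bmod4$ be a prime such that $-\ell$ is a nonsquare modulo $p$. By quadratic reciprocity $-p$ is a square modulo $\ell$. Since $(\ell-1)/2$ is odd, $\ell$ is admissible.

Write $N_0\equiv da\bmod L$, with $d=\gcd(N_0,L)$ and $a$ a unit modulo $L$. Then $d$ is admissible. If necessary, multiply $d$ by a prime $\ell\nmid L$ as above, and divide $a$ by it, to arrange that $a\equiv3\bmod4$. By the prime number theorem for arithmetic progressions, the interval $[Y/d,(1+\varepsilon)Y/d]$ contains a prime $\ell\equiv a\bmod L$ with $-\ell$ a nonsquare modulo $p$. Take $d\ell$.
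\end{proof}

\begin{definition}
A \emph{type} is a pair $(m,\kappa)$, with $m$ even and $\kappa\in\{0,1\}$, such that $n=2^\kappa m$ is at least $4$ and divides $p+1$. For a given type we put
\[
B=m-1+\frac\kappa2,\qquad
\tau(g,N)=\frac{2g-2BN+4-3\kappa}{m},\qquad
\Theta=\Big\{\frac{2a+\kappa}{2m}:a\in\Z\Big\}\cap\Big(0,\frac12\Big).
\]
\end{definition}

Fix a type. For each odd $N$, choose a positive integer $j\equiv2\bmod4$ with
\[
\gcd(j,m)=2,\qquad\gcd(j+N,m)=1.
\]
This is possible by the Chinese remainder theorem. We let $j$ depend only on $N\bmod m$, and we take $j=2$ when $m$ is a power of $2$. Let $\delta\in\{0,1\}$, with $\delta=0$ unless $4\mid m$. Write $\langle\alpha\rangle$ for the fractional part of $\alpha$, and put $\psi(\alpha)=\langle-\alpha\rangle-\langle\alpha\rangle$. For $\theta\in\Theta$ define
\[
\beta_\theta=\psi\big(j\theta+\tfrac\delta2\big)-\psi\big((j+N)\theta\big).
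\]
Then $|\beta_\theta|<2$, and $\beta_\theta$ depends on $N$ only modulo $n$. Since $\psi(\alpha)\equiv-2\alpha\bmod\Z$, the number $(1-2\theta)N+\beta_\theta$ is an integer.

\begin{proposition}\label{prop:construction}
Let $N$ be admissible. Let $g$ be an integer such that $\tau=\tau(g,N)$ is an integer and
\begin{equation}\label{eq:size}
BN\le\frac{p}{p+1}\,g.
\end{equation}
Let $\sigma$ be an integer with $0\le\sigma\le N$ and $\sigma\equiv\tau+\delta\bmod2$. Then $\cN_{g,s}$ occurs for
\begin{equation}\label{eq:s}
s=\frac{(m-1)N-1}{2}+\sum_{\theta\in\Theta}\big|(1-2\theta)N-\sigma+\beta_\theta\big|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The base curve.} Put $f=x^j(x^N-1)$, and let $X$ be the curve $y^m=f$. It is totally ramified over the $N$-th roots of unity and over $\infty$, and it has two points over $0$. By Riemann--Hurwitz, $2g_X=(m-1)N-1$. The Fermat curve $v^{mN}=w^{mN}-1$ maps onto $X$ by $(x,y)=(w^m,w^jv^N)$. The odd part of $mN$ is admissible, and $-p\equiv1$ modulo its $2$-part. So $-p$ has odd order $r$ modulo $mN$, which gives $mN\mid p^r+1$. A Fermat curve of degree dividing $p^r+1$ is supersingular \cite{SK}. Hence $X$ is supersingular.

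\emph{The double cover.} By \eqref{eq:size},
\begin{equation}\label{eq:tau}
m\tau>2(g-BN)\ge\frac{2g}{p+1}>0.
\end{equation}
Let $t_1,\dots,t_\tau$ be indeterminates, and let $K_0\subset k(t_1,\dots,t_\tau)$ be the field of symmetric functions. Choose a set $S$ consisting of $\sigma$ of the $N$-th roots of unity. Define $C\to X_{K_0}$ by
\[
z^2=y^\kappa u,\qquad u=x^\delta\prod_{\zeta\in S}(x-\zeta)\prod_{i=1}^{\tau}(x-t_i).
\]
On $X$, the function $u$ has odd order exactly at the $m\tau$ points above the $t_i$. The function $y$ has odd order exactly at the $N+3$ points above $0$, $\infty$ and the $N$-th roots of unity. Therefore
\[
g_C=2g_X-1+\tfrac12\big(m\tau+\kappa(N+3)\big)=g.
\]
The cover $C\to\PP^1$ is Galois. Its group $G$ is $\mu_m\times\mu_2$ if $\kappa=0$. If $\kappa=1$, then $C$ is the curve $z^{2m}=fu^m$ and $G=\mu_{2m}$. In both cases $G$ has exponent $n$. Let $O$ be the fiber of $X$ over $t_1$, and let $\partial$ extend $\partial/\partial t_1$. Then $R=m\tau$, and \eqref{eq:tau} implies \eqref{eq:enough}. So Proposition \ref{prop:prym} applies.

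\emph{The signature.} The odd characters are those of the functions $(zy^a)^{-1}$ with $0\le a<m$. We index them as $\chi_\theta$ with $\theta=\frac{2a+\kappa}{2m}$, since $zy^a$ is a branch of $f^\theta u^{1/2}$. The character $\chi_\theta$ is its own inverse if $\theta\in\{0,\frac12\}$, and otherwise its inverse is $\chi_{1-\theta}$. The Chevalley--Weil formula reads
\[
h_{\chi_\theta^{\pm1}}=-1+\sum_{P\in\PP^1}\langle\pm\alpha_P\rangle,\qquad
\alpha_P=\theta\ord_Pf+\tfrac12\ord_Pu.
\]
Thus $h_{\chi_\theta^{-1}}-h_{\chi_\theta}=\sum_P\psi(\alpha_P)$. Let $\theta\in\Theta$. Each $N$-th root of unity outside $S$ contributes $1-2\theta$, each element of $S$ contributes $-2\theta$, and each $t_i$ contributes $0$. Since $\deg u$ is even, the points $0$ and $\infty$ together contribute $\beta_\theta$. Hence
\[
h_{\chi_\theta^{-1}}-h_{\chi_\theta}=(1-2\theta)N-\sigma+\beta_\theta,
\]
and \eqref{eq:s} follows from Proposition \ref{prop:prym}.
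\end{proof}

\section{Letting the Fermat degree grow}\label{sec:proofs}

For a given type, let $\lambda_1<\dots<\lambda_E$ be the numbers $1-2\theta$ with $\theta\in\Theta$, and put $\lambda_0=0$. Here $E=\frac m2-1+\kappa$. The set $\Theta$ is stable under $\theta\mapsto\frac12-\theta$, so $\sum_l\lambda_l=E/2$. For $0\le i\le E$ define
\[
\rho_i=\frac{m-1}{2}+\sum_{l=1}^E|\lambda_l-\lambda_i|.
\]
Fix $i\ge0$ such that $e=E-2i$ is positive. In the range
\begin{equation}\label{eq:range}
\lambda_iN+2\le\sigma\le\lambda_{i+1}N-2,
\end{equation}
formula \eqref{eq:s} becomes
\begin{equation}\label{eq:linear}
s=AN+\beta-e\sigma,\qquad A=\frac{m-1}{2}+\sum_{l>i}\lambda_l-\sum_{l\le i}\lambda_l.
\end{equation}
Here $\beta$ is $-\frac12$ plus the corresponding signed sum of the $\beta_\theta$. It depends only on $\delta$ and $N\bmod n$, and $AN+\beta$ is an integer. Note that
\[
\rho_i=A-e\lambda_i>A-e\lambda_{i+1}=\rho_{i+1}>0.
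\]
Note also that replacing $N$ by $N+n$ changes $\tau(g,N)$ by the even integer $-2^{\kappa+1}B$.

\begin{lemma}\label{lem:choice}
Fix a type and an index $i$ as above. Let $L$ be $n$ times a power of $2$, and let $0<c<\frac{p}{p+1}\cdot\frac{\rho_i}{B}$. There is an $s_0$ with the following property. Suppose that $s_0\le s\le cg$, and that $N_0$ is odd with $\tau_0=\tau(g,N_0)\in\Z$. Then there is an $N\equiv N_0\bmod L$ such that, for each allowed $\delta$, the polygon $\cN_{g,s'}$ occurs for every integer $s'$ with $|s'-s|\le2e$ and
\begin{equation}\label{eq:congruence}
s'\equiv AN+\beta-e(\tau_0+\delta)\pmod{2e}.
\end{equation}
\end{lemma}

\begin{proof}
Choose real numbers $\rho',\rho''$ with
\[
\max\Big(\rho_{i+1},\frac{p+1}{p}Bc\Big)<\rho'<\rho''<\rho_i.
\]
For large $s$, Lemma \ref{lem:admissible} gives an admissible $N\equiv N_0\bmod L$ with $\rho'N\le s\le\rho''N$. Then $BN\le Bcg/\rho'$, so \eqref{eq:size} holds. Also $\tau(g,N)$ is an integer of the same parity as $\tau_0$. Put $\sigma=(AN+\beta-s')/e$. By \eqref{eq:congruence}, this is an integer congruent to $\tau_0+\delta$ modulo $2$. Finally,
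\begin{align*}
e(\sigma-\lambda_iN)&=\rho_iN+\beta-s'\ge(\rho_i-\rho'')N-O(1),\\
e(\lambda_{i+1}N-\sigma)&=s'-\beta-\rho_{i+1}N\ge(\rho'-\rho_{i+1})N-O(1),
\end{align*}
with implied constants depending only on $p$. So \eqref{eq:range} holds when $s_0$ is large. Now apply Proposition \ref{prop:construction} and \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $i=0$, $\delta=0$ and $L=n$, so that $e=E$ and $\rho_0=(m-1+E)/2$.

If $p\equiv1\bmod4$, use the type $(p+1,0)$. Then
\[
B=p,\qquad e=\frac{p-1}{2},\qquad\rho_0=\frac{3p-1}{4}.
\]
The number $\tau(g,N_0)$ is an integer when $N_0\equiv-g-2\bmod\frac m2$. Since $\frac m2$ is odd, this has an odd solution for every $g$.

If $p\equiv3\bmod4$, use the type $(\frac{p+1}2,1)$. Then
\[
B=\frac p2,\qquad e=\frac{p+1}{4},\qquad\rho_0=\frac{3p-1}{8}.
\]
The number $\tau(g,N_0)$ is an integer when $N_0\equiv-2g-1\bmod m$, and such an $N_0$ is odd.

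In both cases $2e\le p-1$ and
\[
\frac{p}{p+1}\cdot\frac{\rho_0}{B}=\frac{3p-1}{4(p+1)}=\frac34-\frac1{p+1}.
\]
Let $s,\dots,s+p-2$ be the given integers. If $s\ge s_0$, one of $s,\dots,s+2e-1$ satisfies \eqref{eq:congruence}, and Lemma \ref{lem:choice} applies. The finitely many $s<s_0$ are covered by Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:small} we may assume that $s$ is large. By Lemma \ref{lem:choice}, it suffices to choose a type and an index with $\rho_i/B>\frac{21}{32}$, and then $L$, $N_0$ and $\delta$, so that $\tau_0\in\Z$ and $s'=s$ satisfies \eqref{eq:congruence} for all $N\equiv N_0\bmod L$.

\emph{I. The odd part $m_0$ of $p+1$ is at least $3$.} Use the type $(2m_0,0)$ and $\delta=0$. Then $B=2m_0-1$, $E=m_0-1$ and $\lambda_l=l/m_0$. Choose $i$ so that $e$ is the largest power of $2$ not exceeding $m_0-1$. Then $e\ge(m_0+1)/2$, and
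\[
\sum_{l=1}^{m_0-1}|l-i|=\frac{m_0^2-2m_0+(e+1)^2}{4}>\frac{5m_0^2-2m_0}{16}>\frac{5}{32}\,m_0B.
\]
Hence $\rho_i>\frac12B+\frac5{32}B=\frac{21}{32}B$. Since $m_0$ is odd, there is an odd $N_0$ with $\tau_0\in\Z$. Adding $n$ to $N_0$ changes neither $\beta$ nor the parity of $\tau_0$. It increases $AN_0$ by
\[
nA=m_0(2m_0-1)+2\Big(\sum_{i<l\le E}l-\sum_{1\le l\le i}l\Big),
\]
which is odd. As $2e$ is a power of $2$, we can choose $N_0$ so that \eqref{eq:congruence} holds for $s'=s$ and $N=N_0$. Take $L=2en$.

In the remaining cases $p+1$ is a power of $2$, so $4\mid p+1$. We take $i=0$, $L=n=4$ and $N_0=1$. Then $\Theta=\{\frac14\}$, $e=1$ and $j=2$. Since $\psi(\frac12)=\psi(1)=0$, we have $\beta_{1/4}=-\psi(\frac34)=\frac12$ and $\beta=0$, whatever $\delta$ is.

\emph{II. The integers $g$ and $s$ are even.} Use the type $(2,1)$ and $\delta=0$. Then $A=\rho_0=1$ and $B=\frac32$, so $\rho_0/B=\frac23>\frac{21}{32}$. We have $\tau_0=g-1$, and \eqref{eq:congruence} reads $s\equiv g\bmod2$.

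\emph{III. The genus $g$ is odd.} Use the type $(4,0)$. Then $A=\rho_0=2$ and $B=3$, so again $\rho_0/B=\frac23$. We have $\tau_0=(g-1)/2\in\Z$, and \eqref{eq:congruence} reads $s\equiv\tau_0+\delta\bmod2$. Both values of $\delta$ are allowed, and one of them works.
\end{proof}

\begin{corollary}\label{cor:families}
Let $0\le\lambda<\frac34-\frac1{p+1}$. There are curves $C_g$, one of each genus $g\ge0$, with $NP(C_g)=\cN_{g,s_g}$ and $s_g=\lambda g+O(1)$. In particular, the slopes $0,\frac12,1$ can be given the proportions $u:v:u$, up to a bounded error, whenever $0\le v<\frac{6p-2}{p+5}u$.
\end{corollary}

\begin{proof}
For large $g$, apply Theorem \ref{thm:A} with some $c>\lambda$. For the remaining genera take ordinary curves. The last assertion is the case $\lambda=v/(2u+v)$.
\end{proof}

\begin{example}
Let $p=7$. Take the type $(4,1)$ with $N=11$, $\tau=4$ and $\sigma=\delta=0$. The integer $11$ is admissible, since $-7$ has order $5$ modulo $11$. For a general quartic $u$, the curve
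\[
z^8=x^2(x^{11}-1)\,u(x)^4
\]
has genus $46$ and is a double cover of a supersingular curve of genus $16$. The two pairs of odd characters have signatures $(3,12)$ and $(6,9)$. So $s=16+9+3=28$, and the Newton polygon is $\{0,1\}^{18}\sqcup\{\frac12\}^{56}$.
\end{example}

The right side of \eqref{eq:s} is at most $\rho_0N+O(1)$, and $\rho_0<\frac34B$ for every type. So the curves of Proposition \ref{prop:construction} cannot pass the proportion $\frac34$ in large genus. We leave the following question open.

\begin{question}
Are there an odd prime $p$ and a constant $c>\frac34$ such that, for every large $g$, the polygon $\cN_{g,s}$ occurs for some $s\ge cg$?
\end{question}

\end{document}
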